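\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tL}{\tilde L}
\newcommand{\eps}{\epsilon}
\newcommand{\adj}{\operatorname{adj}}

\begin{document}

\title[The singular extended Harper's model]{The arithmetic transition for the singular extended Harper's model: resonances and anti-resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the arithmetic threshold between singular continuous spectrum and localization for the extended Harper's model with vanishing hopping, where frequency resonances, phase resonances and anti-resonances act together. The same law holds for even meromorphic potentials of acceleration one.
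\end{abstract}

\maketitle

\section{Introduction}

The extended Harper's model is the Jacobi operator on $\ell^2(\Z)$
\begin{equation}\label{H}
(Hu)_n=c(x_n)u_{n+1}+\overline{c(x_{n-1})}\,u_{n-1}+v(x_n)u_n,\qquad x_n=\theta+n\alpha,
\end{equation}
with $v(x)=2\cos2\pi x$ and $c(x)=\lambda_1e^{-2\pi i(x+\alpha/2)}+\lambda_2+\lambda_3e^{2\pi i(x+\alpha/2)}$. We take $\alpha$ irrational, $\lambda_i\ge0$, and $0<\lambda_*:=\max(\lambda_1+\lambda_3,\lambda_2)<1$. The Lyapunov exponent on the spectrum is then \cite{JM}
\[
L_\lambda=\ln\frac{1+\sqrt{1-4\lambda_1\lambda_3}}{\lambda_*+\sqrt{\lambda_*^2-4\lambda_1\lambda_3}}>0 .
\]
The model is {\it singular} if $c$ has zeros $z_l$ on $\T=\R/\Z$, that is, if $\lambda_1=\lambda_3\ge\lambda_2/2$ or $\lambda_1+\lambda_3=\lambda_2$. The countably many phases whose orbit hits a zero are excluded throughout.

Localization means pure point spectrum with exponentially decaying eigenfunctions. It is obstructed by almost repetitions \cite{Go} and almost reflections \cite{JS} of the coefficients. With $\|x\|=\operatorname{dist}(x,\Z)$, their strengths are
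\[
\beta=\limsup_{|n|\to\infty}\frac{-\ln\|n\alpha\|}{|n|},\qquad
\gamma(\theta)=\limsup_{|n|\to\infty}\frac{-\ln\|2\theta+n\alpha\|}{|n|}.
\]
If $2\theta\in\alpha\Z+\Z$, we call $\theta$ {\it completely resonant} and set $\gamma(\theta)=\infty$ instead. Close approaches of the orbit to a zero of $c$, or {\it anti-resonances}, work in favor of localization.

Localization for Diophantine $\alpha$ and a.e.\ $\theta$ was proved in \cite{JKS}. Han and Jitomirskaya \cite{HJ} obtained pure point spectrum for a.e.\ $\theta$ when $L_\lambda>\beta$. They also excluded eigenvalues when $L_\lambda$ is less than
\[
\tilde\delta=\limsup_{n\to\infty}\frac{\sum_l\ln\|q_n(\theta-z_l)\|+\ln q_{n+1}}{q_n},
\]
where $q_n$ are the continued fraction denominators of $\alpha$ and zeros are counted with multiplicity. For a.e.\ $\theta$ one has $\tilde\delta=\beta$ and $\gamma(\theta)=0$, so this leaves open the phases at which anti-resonances or phase resonances matter.

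The two effects have been understood separately, in other models. The Maryland model has no phase resonances, and its transition is known for all parameters \cite{JL0,HJY}. The almost Mathieu operator has no anti-resonances. Its transition was found for $\gamma(\theta)=0$ in \cite{AYZ,JL1}, for $\beta=0$ in \cite{JL2}, for completely resonant $\theta$ in \cite{Liu1,Liu2}, and for certain alternating resonances in \cite{HW}. Han, Jitomirskaya and Yang \cite{HJY} proposed the singular extended Harper's model as the next problem. They asked in particular whether completely resonant phases are localized for $L_\lambda>\tilde\delta+\beta$.

We show that one index accounts for all three effects. Write $(m,n]$ for the integers between $m$ and $n$, with $n$ included and $m$ excluded, whichever is larger; likewise $[m,n)$. For now let $b=c$, and set
\begin{equation}\label{delta}
\delta=\delta(\alpha,\theta)=\limsup_{|n|\to\infty}\frac1{|n|}\sum_{j\in(0,n]}\ln\frac{|b(x_j)|}{|2\cos2\pi x_j-2\cos2\pi\theta|}-\int_\T\ln|b| .
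\end{equation}
For completely resonant $\theta$ one denominator may vanish, and that term is omitted. Call $\theta$ {\it exceptional} if it is not completely resonant, $\gamma(\theta)=\infty$, and also $\gamma(z)=\infty$ for some zero $z\in\T$ of $b$.

\begin{thm}\label{main}
For the singular extended Harper's model and any irrational $\alpha$:
\begin{enumerate}
\item if $L_\lambda<\delta(\alpha,\theta)$, the spectrum is purely singular continuous;
\item if $L_\lambda>\delta(\alpha,\theta)$ and $\theta$ is not exceptional, $H$ has localization.
\end{enumerate}
\end{thm}

In particular, the bound of \cite{HJ} is sharp at every non-resonant phase, and the question of \cite{HJY} has a positive answer:

\begin{cor}\label{cor}
The singular extended Harper's model has localization if $\gamma(\theta)=0$ and $L_\lambda>\tilde\delta$. It also has localization if $\theta$ is completely resonant, $\beta<\infty$ and $L_\lambda>\tilde\delta+\beta$.
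\end{cor}

\begin{rem}
We do not treat the line $L_\lambda=\delta$, nor localization at exceptional phases. For $\lambda_1=\lambda_3$ there are no exceptional phases unless $\lambda_2/\lambda_1$ lies in an $\alpha$-dependent set of Hausdorff dimension zero.
\end{rem}

Poles of the potential can be handled together with zeros of the hopping. In \eqref{H}, let $c\not\equiv0$ be any analytic function on $\T$ with $c(-x)=\overline{c(x-\alpha)}$. Let $v=g/f$, where $f\not\equiv0$ and $g$ are real, even, analytic, and have no common zeros on $\T$. Put $b=fc$ in the definitions above, and assume $b(x_n)\ne0$ for all $n$. A {\it generalized eigenfunction} is a nonzero solution of $H\phi=E\phi$ with $|\phi_n|\le C(1+|n|)$.

\begin{thm}\label{gen}
Suppose that the Lyapunov exponent $L(E)$ is positive and that $E$ has degree one (Definition \ref{deg}).
\begin{enumerate}
\item If $L(E)<\delta$, then $E$ is not an eigenvalue.
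\item If $L(E)>\delta$ and $\theta$ is not exceptional, every generalized eigenfunction with energy $E$ decays exponentially.
\end{enumerate}
\end{thm}

Every energy has degree one for the extended Harper's model. The same is true for $c=1$ and $v=\lambda\tan^2\pi x$ or $v=\lambda\cos2\pi x/(1-\nu\cos2\pi x)$, the generalized Aubry--Andr\'e model \cite{GPS}, including its unbounded range $|\nu|\ge1$. Theorem \ref{main} follows from Theorem \ref{gen} and two standard facts: spectrally a.e.\ energy has a generalized eigenfunction \cite{Be}, and there is no absolutely continuous spectrum if $\liminf_{n\to\pm\infty}|c(x_n)|=0$ \cite{Do}.

Our starting point is the idea of Jitomirskaya and Yang \cite{JY}. Once the singularities are multiplied away, the determinants have low enough degree for the Lagrange interpolation of \cite{J}, and the singular factors survive as an explicit product in the numerator of the Green's function. That this product creates additional decay is the theme of \cite{HJY}. Restricting the nodes to avoid a reflection goes back to \cite{JKS}, and acceleration takes the place of degree in \cite{HS,Han}. We interpolate only at an initial scale. Larger scales are reached by cutting an interval at its strongest resonance and testing the resulting Schur complement against a shifted or reflected copy of $\phi$. This works in both directions of the theorem. Completely resonant phases need a separate, second order argument.

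\section{Preliminaries}

\subsection{Cocycles and Lyapunov exponents}
Fix $E\in\R$ and put $a=g-Ef$. Multiplying $H-E$ by $f(x_n)$ gives $T=T(\theta)$, where
\[
(T(x)u)_n=b(x+n\alpha)u_{n+1}+b(-x-n\alpha)u_{n-1}+a(x+n\alpha)u_n .
\]
The reflection $n\mapsto-n$ conjugates $T(x)$ to $T(-x)$. The transfer matrix is $F/b$, where
\[
F(x)=\begin{pmatrix}-a(x)&-b(-x)\\ b(x)&0\end{pmatrix}.
\]
If $L=L(E)\ge0$ is the Lyapunov exponent of $F/b$, then that of $F$ is $\tL=L+\Lambda$, where $\Lambda=\int_\T\ln|b|$.

Let $P_{(A,B)}(x)$ be the determinant of $T(x)$ restricted to $A<n<B$. We set $P_{(A,A+1)}=1$, $P_{(A,A)}=0$ and $P_k=P_{(-1,k)}$. By reflection, $P_{(A,B)}$ is an even function of $x+\frac{A+B}2\alpha$. Let
\[
h(m,n)=\prod_{i\in[m,n)}\big(-b(\pm x_i)\big),\qquad\pm=\operatorname{sign}(n-m).
\]
The phase in $P$ and $h$ is $\theta$ unless we say otherwise. Note that
\begin{equation}\label{rev}
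|h(m,n)/h(n,m)|=|f(x_m)/f(x_n)| .
\end{equation}
The upper left entry of the $k$-step product of $F$ is $\pm P_k$, and the other entries are bounded multiples of translates of $P_{k-1}$, $P_{k-2}$. Hence
\begin{equation}\label{low}
\max_\T|P_k|\ge C^{-1}e^{\tL k}\quad\text{for one of any three consecutive }k .
\end{equation}
The uniform upper bound for continuous cocycles \cite{Fu} gives, for each $\eps>0$ and all phases,
\begin{equation}\label{up}
|P_{(A,B)}|\le C_\eps e^{(\tL+\eps)(B-A)},\qquad|h(m,n)|\le C_\eps e^{(\Lambda+\eps)|m-n|}.
\end{equation}

\begin{definition}\label{deg}
$E$ has {\it degree one} if $\max_{x\in\T}|P_k(x\pm iy_0)|\le e^{(\tL+2\pi y_0+o(1))k}$ for some $y_0>0$.
\end{definition}

This holds if $F$ has acceleration at most one, in the sense that the exponent of $F(\cdot+iy)$ is at most $\tL+2\pi|y|$ for small $y$. In the examples above, $P_k$ is a trigonometric polynomial of degree at most $k$, so it follows from \eqref{up} and Bernstein's inequality. In degree one,
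\begin{equation}\label{four}
|\hat P_k(l)|\le e^{\tL k+o(k)}e^{-2\pi y_0\max(|l|-k,0)} .
\end{equation}
Thus \eqref{up} also holds for phase derivatives of any fixed order (for $h$, by the product rule).

\subsection{Solutions and Green's function}
If $H\phi=E\phi$, then $T\phi=0$, and the row vector $\zeta_n=\overline{\phi_n}/f(x_n)$ satisfies $\zeta T=0$. Since $a$ and $f$ have no common zeros, the equation gives $|\zeta_n|\le C(|\phi_{n-1}|+|\phi_n|+|\phi_{n+1}|)$.

The adjugate of $T$ restricted to $(A,B)$ is
\[
\adj(n,m)=P_{(A,\min(n,m))}\,h(n,m)\,P_{(\max(n,m),B)} .
\]
If $Tu=0$ on $(A,B)$, then for $A\le n\le B$
\begin{equation}\label{cr}
P_{(A,B)}u_n=P_{(n,B)}h(n,A)u_A+P_{(A,n)}h(n,B)u_B .
\end{equation}
The same holds for $\zeta$, with $h(n,\cdot)$ replaced by $h(\cdot,n)$. When $P_{(A,B)}\ne0$, we write $u_{A,B}$ for the solution equal to $1$ at $A$ and $0$ at $B$, and $u_{B,A}$ for the one equal to $1$ at $B$ and $0$ at $A$.

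\subsection{Rational approximations and trigonometric products}
Let $p/q$ be a convergent of $\alpha$, $Q$ the next denominator, and $\eta=q\alpha-p$. Then $\frac1{2Q}<|\eta|<\frac1Q$, and $\|j\alpha\|\ge\frac1{2q}$ for $0<|j|<q$. Comparing $\alpha$ with $p/q$, for $|j|\le3Q/4$ we have
\begin{equation}\label{cf}
\|j\alpha\|\ge\tfrac1{4q}\ \text{ if }q\nmid j,\qquad\|j\alpha\|=|m\eta|\ \text{ if }j=mq .
\end{equation}

\begin{lemma}\label{trig}
Let $J$ consist of at most $q$ consecutive integers. Uniformly in $J$ and $z\in\R$, the product $\prod_{j\in J}|2\sin\pi(z+j\alpha)|$ with its smallest factor removed is $e^{o(q)}$.
\end{lemma}
\begin{proof}
For $|J|=q$ it lies between $q^{-C}$ and $q^C$ \cite{AJ}. In general the upper bound follows from unique ergodicity, as in \eqref{up}. For the lower bound, complete $J$ to $q$ consecutive integers and apply the upper bound to the added part.
\end{proof}

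Cutting into blocks of length $q$ and using \eqref{cf}, we get
\begin{equation}\label{blocks}
\prod_{j=1}^n|2\sin\pi j\alpha|\ge e^{-o(n)}\prod_{1\le m\le n/q}m|\eta|,\qquad q/4\le n\le Q/4 .
\end{equation}

\subsection{The index and the resonances}
The denominator in \eqref{delta} is
\[
w_j=|2\sin\pi j\alpha|\,|2\sin\pi(2\theta+j\alpha)| .
\]
So the sum in \eqref{delta} splits into four sums, coming from $f$, $c$ and the two sines.

\begin{lemma}\label{ends}
The index $\delta$ does not change if the endpoints of the four sums are moved by fixed, possibly different, amounts. In particular $\delta(\alpha,\theta+\alpha)=\delta(\alpha,\theta)$, and $\prod_{j\in(0,n]}|b(x_j)|$ may be replaced by $|h(0,n)|$.
\end{lemma}
\begin{proof}
The endpoints near $0$ contribute a constant. Near $n$, one pattern of endpoints can be turned into a translate of any other by shortening all four sums, and also by lengthening all four. If the $w_j$ with $j$ near $n$ are bounded below, shortening lowers the total by at most a constant. If one of them is small enough, then $x_j$ is close to $\pm\theta$, so $|f|$ and $|c|$ are bounded below at the sites near $n$. Then lengthening lowers the total by at most a constant.
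\end{proof}

We may therefore always assume $\phi_0\ne0$, and so $\zeta_0\neq0$. Set
\[
s_j=\operatorname{dist}(x_j,\{\theta,-\theta\})=\min(\|j\alpha\|,\|2\theta+j\alpha\|).
\]
Given $\tau>0$, call $j$ {\it resonant} if $s_j<\tau$. If $j,j'$ are resonant, then $\min_\pm s_{\pm(j-j')}<2\tau$. Choose the sign with $\|x_j\mp\theta\|=s_j$, and put $\phi^j_n=\phi_{\pm(n-j)}$, $\zeta^j_n=\zeta_{\pm(n-j)}$. These are null vectors of an operator $T^j$ with $\|T-T^j\|\le Cs_j$.

\begin{definition}
An interval $(A,B)$ is {\it admissible} if $A,B$ are resonant and $s_j\ge\max(s_A,s_B)$ for all $A<j<B$.
\end{definition}

If an admissible interval contains resonant sites, then cutting it at a site with the smallest $s_j$ gives two admissible intervals.

If $2\theta+\kappa\alpha\in\Z$ with $\kappa\in\Z$, then $n\mapsto\kappa-n$ conjugates $T(\theta+y)$ to $T(\theta-y)$. In this case we pass to the even and odd parts of $\phi$, and assume $\phi_{\kappa-n}=\pm\phi_n$.

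\section{Key lemmas}

In this section $L>0$, $E$ has degree one, and $\phi$ is a generalized eigenfunction. Either $\theta$ is completely resonant, or it is not exceptional and $\delta<\infty$.

\subsection{The initial scale}
For completely resonant $\theta$ we put $R=q/4$, where $q$ runs through all denominators. Otherwise we use the following sequence.

\begin{lemma}\label{scale}
If $\theta$ is not completely resonant, there are $0<t\le1/4$ and a sequence of denominators $q\to\infty$ such that, with $R=tq$, we have $\|2\theta+i\alpha\|\ge e^{-o(R)}$ for $|i|\le R$.
\end{lemma}
\begin{proof}
Let $k$ minimize $\xi=\|2\theta+k\alpha\|$ over $|k|<q/2$. All other values in this range are at least $1/(4q)$. Pass to a subsequence along which $|k|/q$ and $q^{-1}\ln(1/\xi)$ converge in $[0,\infty]$. If the first limit is positive, let $t$ be half of it. If the second is zero, let $t=1/4$.

Otherwise $k=o(q)$ and $\xi\le e^{-\rho q}$ for some $\rho>0$, so $\gamma(\theta)=\infty$. Since $\delta<\infty$, we have $\prod_{j\in(0,k]}|b(x_j)|\le e^{o(q)}\xi$. Now $|b|$ is a positive continuous function times $\prod_l|2\sin\pi(x-z_l)|$. By Lemma \ref{trig}, $\|x_j-z_l\|\le e^{-\rho'q}$ for some $l$ and $|j|\le|k|$. Then $\|2z_l+(k-2j)\alpha\|\le\xi+2e^{-\rho'q}$. So $\gamma(z_l)=\infty$ for some $l$, and $\theta$ is exceptional, a contradiction.
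\end{proof}

From now on $R$ is large, and $X\lesssim Y$ means $X\le e^{o(R)}Y$.

\subsection{Determinants around the origin}
Let $R/3000\le k\le R/9$. An interval $I=(A,B)$ of $k$ sites {\it surrounds} $0$ if $\min(-A,B)\ge k/25$. Let $J=\{|n|\le k/70\}$, or $J=\{|n-\kappa/2|\le k/70\}$ for completely resonant $\theta$, and put
\[
D=\sum_{n,m\in J}\zeta_m\,T'(\theta)(m,n)\,\phi_n .
\]
For completely resonant $\theta$, parity gives $D=0$.

\begin{lemma}\label{origin}
There is $c_1>0$ such that, if $I=(A,B)$ surrounds $0$, then
\[
P_I(\theta)=O(e^{\tL k-c_1R}),\qquad P_I'(\theta)=\frac{P_{(A,0)}P_{(0,B)}}{\phi_0\zeta_0}\,D+O(e^{\tL k-c_1R}).
\]
\end{lemma}
\begin{proof}
By \eqref{up}, a factor $h$ over a length comparable to $R$ is exponentially smaller than the bound for a determinant of that length. So the first claim is \eqref{cr} at $n=0$.

Next, $P_I'=\sum_{|n-m|\le1}\adj(n,m)T'(m,n)$. Let $n\le m\le0$. Formula \eqref{cr} for $\zeta$ on $(m,B)$, at the site $0$, gives
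\[
\adj(n,m)\zeta_0=P_{(A,n)}h(n,0)P_{(0,B)}\zeta_m
\]
up to an error of the stated size. If $n\notin J$, the right side is itself that small. If $n\in J$, then \eqref{cr} for $\phi$ on $(A,0)$ lets us replace $P_{(A,n)}h(n,0)\phi_0$ by $P_{(A,0)}\phi_n$. The other positions of $n,m$ are handled by exchanging $\phi$ with $\zeta$, or $A$ with $B$.
\end{proof}

Fix $0<\eps<L/10$, then $0<\sigma<10^{-7}\min(\eps,c_1)$, and let $\tau=e^{-\sigma R}$.

\subsection{Lagrange interpolation}
\begin{lemma}\label{lag}
Let $k$ satisfy \eqref{low}, and suppose that both $d_\pm=\min_{|i|\le k}\|x+i\alpha\mp\theta\|$ are at least $\tau$. Then $|P_I(x)|\gtrsim d_+d_-e^{\tL k}$ for some interval $I$ of $k$ sites that surrounds $0$.
\end{lemma}
\begin{proof}
By \eqref{four} and evenness, there is a polynomial $S$ of degree at most $1.1k$ such that
\[
P_I(z)=S(2\cos2\pi(z+m\alpha))+O(e^{\tL k-c_1R})
\]
for all real $z$ and all $I$ of $k$ sites with midpoint $m$. (We take $c_1$ small enough for this as well.) Let $\theta'=\theta$, or $\theta'=\theta+e^{-c_1R/2}$ if $\theta$ is completely resonant. By Lemma \ref{origin} and Taylor's formula, $|P_I(\theta')|\lesssim e^{\tL k-c_1R}$ if $I$ surrounds $0$. Also $d_0:=\min_{|i|\le k}\|2\theta'+i\alpha\|\gtrsim e^{-c_1R/2}$.

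We use two families of nodes, with $m\in\Z+\frac{k+1}2$. The first is $2\cos2\pi(\theta'+m\alpha)$, $|m|\le0.45k$. The second is $2\cos2\pi(x+m\alpha)$, with either $0\le m\le0.3k$ or $-0.3k\le m\le0$. At most one $|i|\le k$ has $\|2x+i\alpha\|<1/(4q)$, and we choose the range so that $m+m'\ne i$ for distinct $m,m'$ in it. There are more than $\deg S$ nodes, and all the corresponding intervals surround $0$.

Write each difference of cosines as a product of two sines and apply Lemma \ref{trig}. The numerators in the Lagrange formula are $\lesssim1$ on $[-2,2]$. The denominators are $\gtrsim d_0d_+d_-$ for the first family and $\gtrsim d_+d_-$ for the second. Therefore
\[
e^{\tL k}\lesssim\max_{[-2,2]}|S|\lesssim\tau^{-2}e^{\tL k-c_1R/2}+(d_+d_-)^{-1}\max_I|P_I(x)| ,
\]
and the first term on the right can be absorbed.
\end{proof}

\subsection{Intervals that end at a resonance}
\begin{lemma}\label{half}
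There are $A_0<0<B_0$ with $R/300\le|A_0|,B_0\le R/9$ such that, for $|y|\le\tau$,
\[
|P_{(A_0,0)}(\theta+y)|\gtrsim e^{\tL|A_0|},\qquad|P_{(0,B_0)}(\theta+y)|\gtrsim e^{\tL B_0}.
\]
If $\theta$ is not completely resonant, then also $|D|\gtrsim1$ for some $k=R/10+O(1)$.
\end{lemma}
\begin{proof}
By the derivative bounds it suffices to treat $y=0$. Apply Lemma \ref{lag} with $k=R/10+O(1)$ and $x=\theta+\tau$, to get $I=(A,B)$. If $\theta$ is not completely resonant, then $d_+=\tau$ and $d_-\gtrsim1$. Taylor's formula gives $|P_I'(\theta)|\gtrsim e^{\tL k}$, and all claims follow from Lemma \ref{origin}.

Let $\theta$ be completely resonant. Now $d_\pm=\tau$, and since $D=0$ we get $|P_I''(\theta)|\gtrsim e^{\tL k}$. Hence
\begin{equation}\label{quad}
|P_I(\theta+y)|\gtrsim y^2e^{\tL k}\quad\text{for }y=e^{-\sigma'R}\text{ and each fixed }0<\sigma'\le\sigma .
\end{equation}
Let $\rho$ be the larger of $|P_{(A,0)}|e^{-\tL|A|}$ and $|P_{(0,B)}|e^{-\tL B}$. For $0\le m<B$ we have $|h(0,m)P_{(m,B)}|\lesssim(\rho+y)e^{\tL B}$. Indeed, for $m\le B/2$ use \eqref{cr} for $\zeta$ on $(0,B)$, and for $m>B/2$ use \eqref{up}. The bound persists at phase $\theta+y$, and there is a similar one for $m\le0$. So $|\adj(0,m)|\lesssim(\rho+y)^2e^{\tL k}$ at phase $\theta+y$.

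Apply this row of the adjugate to $T(\theta+y)\phi$, whose entries on $I$ are $\lesssim y$. The boundary terms are $O(e^{\tL k-c_1R})$, so \eqref{quad} gives $y^2\lesssim y(\rho+y)^2$. As $\sigma'$ is arbitrary, $\rho\gtrsim1$.

Suppose, say, that $P_{(0,B)}$ is the large determinant. By reflection it equals $P_{(\kappa-B,\kappa)}$. Apply \eqref{cr} to $\phi$ on the longer of $(\kappa-B,\kappa)$ and $(\kappa-B,0)$, at the right endpoint of the shorter. Since $|\phi_\kappa|=|\phi_0|$, we obtain
\begin{equation}\label{mirror}
|P_{(\kappa-B,0)}|\asymp|P_{(0,B)}|,
\end{equation}
where $\asymp$ means that the ratio is bounded above and below independently of $R$. Take $A_0=\kappa-B$ and $B_0=B$.
\end{proof}

\subsection{Intervals without resonances}
\begin{lemma}\label{free}
Let $B-A\ge R$. Suppose that the distance from $x+j\alpha$ to $\{\theta,-\theta\}$ is at most $\tau$ for $j=A,B$, and at least $\tau$ for $A+R/1000\le j\le B-R/1000$. Then, at phase $x$,
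\[
|P_{(A,B)}|\ge\tau^4e^{(\tL-\eps)(B-A)},\qquad|u_{B,A}(n)|\le\tau^{-4}e^{-(L-2\eps)|n-B|},
\]
and likewise for $u_{A,B}$.
\end{lemma}
\begin{proof}
Each $n\in(A,B)$ lies in an interval $(A',B')\subset(A,B)$ of length at most $R$ with $|P_{(A',B')}|\gtrsim\tau^2e^{\tL(B'-A')}$, and with each endpoint either in $\{A,B\}$ or at distance at least $10^{-6}R$ from $n$. Within $R/600$ of $A$ or $B$ this is Lemma \ref{half} or its reflection. Elsewhere it is Lemma \ref{lag} with $k=R/2000+O(1)$.

Let $T(x)u=0$ on $(A,B)$ with $u_A=0$, and put $G_n=|u_n|e^{(\tL-\eps)(B-n)}$. Let $M$ be the least number with $G_n\le M|h(n,B)|$ on $[A,B]$. Assume first that $h(A,B)\ne0$, so that $M<\infty$. By \eqref{cr} and \eqref{up},
\[
\frac{G_n}{|h(n,B)|}\lesssim\tau^{-2}e^{-\eps(B'-n)}\frac{G_{B'}}{|h(B',B)|}+\tau^{-2}e^{-(2L-\eps)(n-A')}\frac{G_{A'}}{|h(A',B)|}.
\]
Each coefficient is exponentially small unless its endpoint is $A$ or $B$. Hence $M\le\tau^{-3}|u_B|$. This shows that $P_{(A,B)}\ne0$ and, with \eqref{up}, bounds $u_{B,A}$. The bound on the determinant follows from $u_{B,A}(A+1)=h(A+1,B)/P_{(A,B)}$. The finitely many $x$ with $h(A,B)=0$ are covered by continuity, since the local determinant bounds persist at nearby phases. For $u_{A,B}$, reflect.
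\end{proof}

\subsection{Moving the origin to a resonance}
The index $\delta$ controls products that start at $0$. The next lemma gives the same control from any resonant site, although a very deep anti-resonance near $0$ need not be reproduced there. Put $\hat s_j=\min(1,s_j/\tau)$ and $\delta_+=\max(\delta,0)$.

\begin{lemma}\label{arith}
Suppose $\theta$ is not completely resonant. Let $A\ne B$ be resonant, in either order, with $s_A\le s_B\le s_j$ for all $j$ strictly between them. Then
\[
|h(A,B)|\le e^{(\Lambda+\delta_++3\eps)|B-A|}\prod_{j\in(A,B]}\hat s_j .
\]
\end{lemma}
We prove this in Section \ref{secarith}.

\section{Proof of Theorem \ref{gen}(2) for $2\theta\notin\alpha\Z+\Z$}

Choose $\eps$ so that $\mu=L-\delta_+-7\eps>\eps$, and fix a large $R$. By Lemma \ref{scale}, resonant sites are more than $R$ apart. We claim that every admissible $(A,B)$ satisfies
\begin{align}
|P_{(A,B)}|&\ge\tau^{-2}e^{(\tL-2\eps)(B-A)}\prod_{A<i<B}\hat s_i,\label{I1}\\
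|u_{A,B}(n)|&\le\tau^{-4}\big(2-e^{-\eps(B-A)/2}\big)e^{-\mu|n-A|},\label{I2}
\end{align}
together with the analogue of \eqref{I2} for $u_{B,A}$. If $(A,B)$ contains no resonant site, this follows from Lemma \ref{free}. Otherwise let $j\in(A,B)$ minimize $s_j$, and assume the claim for $(A,j)$ and $(j,B)$.

Let $u$ equal $u_{j,A}$ on $[A,j]$, $u_{j,B}$ on $[j,B]$, and zero elsewhere. Then $|u_n|\le2\tau^{-4}e^{-\mu|n-j|}$. The vector $Tu$ is supported on $\{A,j,B\}$, and
\[
Z:=(Tu)_j=\frac{P_{(A,B)}}{P_{(A,j)}P_{(j,B)}} .
\]
By Lemma \ref{arith} and \eqref{I1},
\begin{equation}\label{hop}
|(Tu)_A|=\frac{|h(A,j)|}{|P_{(A,j)}|}\le\tau s_je^{-(\mu+2\eps)(j-A)},
\end{equation}
and similarly at $B$. Since $\zeta^jT^j=0$,
\begin{equation}\label{test}
\zeta_0Z+\zeta^j_A(Tu)_A+\zeta^j_B(Tu)_B=\zeta^j(T-T^j)u .
\end{equation}
Call a quantity negligible if it is $O(e^{-\rho R})$ for some $\rho>0$, uniformly in $A,j,B$. As $\zeta$ grows at most linearly, the two boundary terms in \eqref{test} are negligible multiples of $s_j$.

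To evaluate the right side, translate $j$ to $0$ and reflect if necessary. It becomes $\zeta(T(\theta+y)-T(\theta))u$ with $|y|=s_j<\tau$. Take $k$, $J$, $D$ from Lemma \ref{half}. By the decay of $u$, the terms outside $J\times J$ contribute a negligible multiple of $y$. Expand $u$ and $\phi/\phi_0$ by \eqref{cr} on $(A_0,0)$ and $(0,B_0)$, at phases $\theta+y$ and $\theta$ respectively. On $J$, Lemma \ref{half} shows that the contributions of $A_0$ and $B_0$ are negligible, and those of the site $0$ differ by $\lesssim\tau$. Thus $u-\phi/\phi_0$ is negligible on $J$, and the right side of \eqref{test} is $y(D/\phi_0+\text{negligible})$. Since $|D|\gtrsim1$, we conclude that
\[
|Z|\ge\tau s_j=\tau^2\hat s_j .
\]
This gives \eqref{I1} for $(A,B)$.

Next, $u_{A,B}=u_{A,j}\mathbf 1_{[A,j]}+u_{A,B}(j)\,u$, and by \eqref{hop} and \eqref{rev},
\[
|u_{A,B}(j)|=\frac{|h(j,A)|}{|P_{(A,j)}Z|}\le e^{-(\mu+\eps)(j-A)} .
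\]
Since $j-A$ and $B-j$ exceed $R$, we have $2e^{-\eps(j-A)}+e^{-\eps(B-A)/2}\le e^{-\eps(j-A)/2}$. This gives \eqref{I2}. The argument for $u_{B,A}$ is the same, so the claim follows by induction on $B-A$.

Now $s_0=0$, while $s_j>0$ for $j\ne0$ and $\inf_{j>0}s_j=0$. So $(0,B)$ is admissible for arbitrarily large $B$. Letting $B\to\infty$ in $\phi_n=\phi_0u_{0,B}(n)+\phi_Bu_{B,0}(n)$ gives
\[
|\phi_n|\le2\tau^{-4}|\phi_0|e^{-\mu n},\qquad n>0 .
\]
Negative $n$ are treated in the same way. In particular, the decay rate is at least $L-\delta_+$. \qed

\section{Proof of Theorem \ref{gen}(1) for $2\theta\notin\alpha\Z+\Z$}

This part uses neither degree one nor $L>0$. Suppose $\phi\in\ell^2$, so that $\zeta\in\ell^2$ and
\[
\|T\phi^j\|_2+\|\zeta^jT\|_2\le Cs_j .
\]
Fix $\eps>0$. Here $\tau$ is simply a small number, and constants do not depend on it. The distance between resonant sites tends to infinity as $\tau\to0$. For resonant $A<B$ put
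\[
K(m,n)=h(m,A)P_{(m,n)}h(n,B),\qquad N(A,B)^2=\sum_{A\le m<n\le B}|K(m,n)|^2 .
\]

\subsection{A Gordon-type inequality}
Let $s=\max(s_A,s_B)$ and $N=N(A,B)$. We claim that
\begin{equation}\label{gordon}
|h(A,B)|+|h(B,A)|\le CsN .
\end{equation}
The form $\omega_n(\chi,u)=\chi_nb(x_n)u_{n+1}-\chi_{n+1}b(-x_{n+1})u_n$ satisfies
\[
\omega_n-\omega_{n-1}=\chi_n(Tu)_n-(\chi T)_nu_n .
\]
The function $U=K(A,\cdot)$ solves $TU=0$ on $(A,B)$, with $U_A=0$ and $b(x_A)U_{A+1}=-h(A,B)$. Summing from $A$ and from infinity respectively, we get for $X\in\{A,B\}$
\[
\omega_{B-1}(\zeta^X,U)=-\zeta^X_Ah(A,B)+O(sN),\qquad\omega_{B-1}(\zeta^X,\phi^B)=O(s).
\]
The vector $V=\phi_0U-U_B\phi^B$ vanishes at $B$, so
\[
\zeta^X_B\,b(-x_B)V_{B-1}=\phi_0\zeta^X_Ah(A,B)+O(sN),\qquad X=A,B .
\]
Eliminating $V_{B-1}$ gives $\phi_0(\zeta_0^2-\zeta^A_B\zeta^B_A)h(A,B)=O(sN)$. For small $\tau$ we have $|\zeta^A_B\zeta^B_A|<|\zeta_0|^2/2$. With \eqref{rev}, this proves \eqref{gordon}.

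\subsection{Cutting at a resonance}
Let $j\in(A,B)$ be resonant with $s_j\ge s_A,s_B$. Let $K_1,N_1$ and $K_2,N_2$ correspond to $(A,j)$ and $(j,B)$. We claim that
\begin{equation}\label{cut}
N(A,B)\le Cs_jN_1N_2 .
\end{equation}
For $n\le j$ we have $K(m,n)=K_1(m,n)h(j,B)$, and for $m\ge j$ we have $K(m,n)=h(j,A)K_2(m,n)$. These entries are controlled by \eqref{gordon}.

For $m<j<n$, let $u_i=K_1(m,i)K_2(j,n)$ on $[m,j]$, $u_i=K_1(m,j)K_2(i,n)$ on $[j,n]$, and $u_i=0$ elsewhere. This is a multiple of a column of the adjugate on $(m,n)$. So $Tu$ is supported on $\{m,j,n\}$, and $(Tu)_j=K(m,n)$. By \eqref{rev} and \eqref{gordon},
\[
|(Tu)_m|=|h(m,A)h(m,j)K_2(j,n)|\le Cs_jN_1|K_2(j,n)|,
\]
and similarly $|(Tu)_n|\le Cs_jN_2|K_1(m,j)|$. Since $|\zeta^jTu|\le Cs_j\|u\|_2$,
\begin{multline*}
|K(m,n)|\le Cs_j\Big[\big(\|K_1(m,\cdot)\|_2+N_1|\zeta^j_m|\big)|K_2(j,n)|\\
+|K_1(m,j)|\big(\|K_2(\cdot,n)\|_2+N_2|\zeta^j_n|\big)\Big].
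\end{multline*}
Squaring and summing proves \eqref{cut}.

\subsection{Conclusion}
Let $C$ serve in both \eqref{gordon} and \eqref{cut}. If $(A,B)$ contains no resonant site, then \eqref{up} gives $CN(A,B)\le e^{(\tL+2\eps)(B-A)}$ for small $\tau$. Induction with \eqref{cut}, followed by \eqref{gordon}, shows that every admissible interval satisfies
\[
|h(A,B)|+|h(B,A)|\le e^{(\tL+2\eps)(B-A)}\max(s_A,s_B)\prod_{A<j<B,\ s_j<\tau}s_j .
\]
Given $n$, let $j_0=0$, and let $j_{i+1}$ minimize $s_j$ over the resonant $j\in(j_i,n]$ as long as there are any. Consecutive $j_i$ bound admissible intervals. Using \eqref{up} on the last piece, we get
\[
|h(0,n)|\le C_\eps e^{(\tL+2\eps)|n|}\prod_{j\in(0,n],\ s_j<\tau}s_j .
\]
For resonant $j$ we have $s_j\le Cw_j$, and the density of such $j$ is at most $4\tau$. The average of $\mathbf 1_{s_j\ge\tau}\ln w_j$ has a nonnegative limit, because $\ln|2\cos2\pi x-2\cos2\pi\theta|$ has mean zero and is negative near $\pm\theta$. By Lemma \ref{ends}, $\delta\le L+2\eps+C\tau$. Hence $\delta\le L$. \qed

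\section{Proof of Theorem \ref{gen} for completely resonant phases}

Here $R=q/4$ and $2\theta+\kappa\alpha\in\Z$.

\subsection{A three-term relation}
Suppose $|\eta|<\tau$. Lemma \ref{free} applies to $(0,q)$ and $(\kappa-q,0)$ at phases $\theta+y$, $|y|\le\tau$, with arbitrarily small constants in place of $\eps$ and $\sigma$. So both determinants are $\gtrsim e^{\tL q}$. By the derivative bounds and the argument for \eqref{mirror}, both are $\asymp|P|$ in modulus, where $P=P_{(0,q)}(\theta)$. Put
\[
Y(y)=P_{(\kappa-q,q)}(\theta+y)/P^2,\qquad t_m=|h(mq,(m+1)q)/P| .
\]
For $|m\eta|\le\tau$, formula \eqref{cr} reads
\begin{equation}\label{chain}
Y(m\eta)\phi_{mq}=t_m^+\phi_{(m+1)q}+t_m^-\phi_{(m-1)q+\kappa},\qquad|t_m^+|\asymp t_m,\quad|t_m^-|\asymp t_{m-1}.
\end{equation}
By reflection, $t_{-1}\asymp t_0$. Now $t_m$ is the modulus of $h(0,q)/P$ with the numerator taken at phase $\theta+m\eta$. Linear interpolation from $m=0,-1$ gives
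\begin{equation}\label{tm}
t_m\le C(|m|+1)t_0+e^{-Lq+o(q)}(|m|+1)^2\eta^2,\qquad m\in\Z .
\end{equation}

The function $Y$ is even, its derivatives are $\lesssim1$, and $|Y(0)|\lesssim t_0\lesssim e^{-Lq}$ by \eqref{chain}. At phase $\theta+\tau$, join $u_{0,\kappa-q}$ and $u_{0,q}$ into one vector $u$. It satisfies $|u_n|\lesssim e^{-L|n|}$, and it solves the equation on $(\kappa-q,q)$ except at $0$, where the error is $\asymp|Y(\tau)|$. Apply the adjugate on the interval $I$ of \eqref{quad}. This gives $\tau^2\lesssim|Y(\tau)|+e^{-c_1R}$. By Taylor's formula, $|Y''(0)|\gtrsim1$, and
\begin{equation}\label{Y}
y^2\lesssim|Y(y)-Y(0)|\lesssim y^2,\qquad|y|\le\tau .
\end{equation}

\subsection{Part (2)}
We show that, for some $\rho>0$ and all large $q$,
\begin{equation}\label{sub}
|\phi_n|\le e^{-\rho q}\max_{|n'-n|\le2q}|\phi_{n'}|,\qquad q/8\le|n|\le Q/2 .
\end{equation}
If $n$ is not within $R/600$ of any $mq$ with $|m\eta|<\tau$, this follows from \eqref{cf}, Lemma \ref{lag} with $k=R/2000+O(1)$, and \eqref{cr}.

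Otherwise $m\ne0$, so $|\eta|<\tau$. Use \eqref{delta} at $n=q$, moving the endpoint of the second sine product to $q+\kappa$ by Lemma \ref{ends}. Each sine product is $\lesssim|\eta|$, so $t_0\lesssim e^{-(L-\delta_+)q}\eta^2$. By \eqref{tm} and \eqref{Y},
\[
t_m+t_{m-1}\lesssim e^{-(L-\delta_+)q}(m\eta)^2,\qquad|Y(m\eta)|\gtrsim(m\eta)^2 .
\]
Thus \eqref{chain} bounds $\phi_{mq}$ as required. Formula \eqref{cr} on $(mq,(m+1)q)$ or $((m-1)q+\kappa,mq)$ then gives \eqref{sub}.

For $q/4\le|n|\le Q/4$ we can iterate \eqref{sub} $\max(1,\lfloor|n|/4q\rfloor)$ times, and get $|\phi_n|\le C|n|e^{-\rho|n|/8}$. These ranges cover all large $|n|$.

\subsection{Part (1)}
Let $\phi\in\ell^2$, and suppose first that $|\eta|<\tau$. Equation \eqref{chain} with $m=0$ gives $Y(0)=o(t_0)$. With $m=1$, together with \eqref{tm} and \eqref{Y}, it gives $t_0|\phi_\kappa|\le o(t_0)+e^{o(q)}\eta^2$. So $t_0\lesssim\eta^2$, and by \eqref{tm},
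\[
|h((m-1)q,mq)|\lesssim\tau^{-2}e^{\tL q}(m\eta)^2,\qquad m\ge1 .
\]
If $|\eta|\ge\tau$, this inequality follows from \eqref{up}. By reflection and Lemma \ref{ends},
\[
\delta+\Lambda=\limsup_{n\to+\infty}\frac1n\ln\frac{|h(0,n)|}{\prod_{j=1}^n|2\sin\pi j\alpha|^2}.
\]
Now \eqref{blocks} gives $\delta\le L+\sigma$, and $\sigma$ is arbitrarily small. \qed

\section{Proof of Lemma \ref{arith}}\label{secarith}

Put
\[
W(A,n)=e^{-(\Lambda+\delta_++2\eps)|n-A|}\,|h(A,n)|\prod_{j\in(A,n]}\hat s_j^{-1}.
\]
Constants below do not depend on $R$. For a fixed small $\rho>0$, unique ergodicity gives $\prod_{j\in(0,n]}\max(w_j,\rho)\le Ce^{\eps|n|/2}$. Also $w_j\le\hat s_j\max(w_j,\rho)$ once $4\pi\tau\le\rho$. So by Lemma \ref{ends},
\begin{equation}\label{W0}
W(0,n)\le C_0e^{-\eps|n|}\quad\text{for all }n .
\end{equation}

Let $A$ be resonant, with $s_A\le s_j$ on $(A,n]$, and let $r$ be the number of resonant sites in $(A,n]$. We show by induction on $|n-A|$ that, for a large constant $C_1$:
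\begin{itemize}
\item[(a)] $W(A,n)\le C_1^{3r}$ if $n$ is resonant and minimizes $s_j$ on $(A,n]$;
\item[(b)] $W(A,n)\le C_1^{3r+1}$ in general.
\end{itemize}
Since $r\le|n-A|/R$, the lemma follows from (a) for large $R$.

If $r=0$, (b) follows from \eqref{up}. If $r\ge1$ and we are not in case (a), let $B\ne n$ minimize $s_j$ on $(A,n]$. Then $W(A,n)=W(A,B)W(B,n)$, and we use (a) for the first factor and (b) for the second.

It remains to prove (a). Take $n>A$; the other order is symmetric. Let $C_2=2\|b'\|_\infty/\eps$, where we may assume $\eps<1$.

\subparagraph{Case 1: $|b(x_i)|\ge C_2s_n$ for all $i\in[A,n)$}
Write $x_A=\pm\theta+y$ with $|y|=s_A\le s_n$, so that $x_{A+i}=\pm x_{\pm i}+y$. Each factor of $|h(A,n)|$ is then at most $e^\eps$ times the corresponding factor of $|h(0,\pm(n-A))|$. Also $s_{\pm i}\le s_{A+i}+s_A\le2s_{A+i}$. By \eqref{W0},
\[
W(A,n)\le2^re^{\eps(n-A)}W(0,\pm(n-A))\le2^rC_0\le C_1^{3r}.
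\]

\subparagraph{Case 2: $|b(x_i)|<C_2s_n$ for some $i\in[A,n)$}
This anti-resonance pays for the resonance at $n$, since $|b(x_i)|/\hat s_n\le C_2$. We read the rest of the product backwards from $n$. As $n$ is resonant, \eqref{rev} gives $|h(i+1,n)|\le C|h(n,i+1)|$. Hence
\[
W(A,n)\le C\,W(A,i)\,W(n,i+1).
\]
Both factors fall under (b), because $s_n$ is minimal. Their numbers of resonant sites add up to $r-1$. So $W(A,n)\le CC_1^{3r-1}\le C_1^{3r}$. \qed

\section{Proof of Corollary \ref{cor}}

The phases in question are not exceptional, and $L_\lambda>0$. So it suffices to show $\delta\le\max(\tilde\delta,0)$ in the first case and $\delta\le\max(\tilde\delta+\beta,0)$ in the second.

Let $q/4\le|n|\le Q/4$ and $\xi_l=\|q(\theta-z_l)\|$. Cut $(0,n]$ into $M$ blocks, all but the last of length $q$. Comparing $\alpha$ with $p/q$, we see that the $m$-th full block contains a site with $\|x_j-z_l\|\le\xi_l+m|\eta|$. By Lemma \ref{trig} and unique ergodicity,
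\begin{equation}\label{cprod}
\prod_{j\in(0,n]}|c(x_j)|\le e^{\Lambda|n|+o(|n|)}\prod_{1\le m\le|n|/q}\ \prod_l(\xi_l+m|\eta|).
\end{equation}

\subsection{Case 1: $\gamma(\theta)=0$}
The minimum $\xi$ of $\|2\theta+j\alpha\|$ over $|j|\le q$ is $e^{-o(q)}$. If $M=1$ or $M|\eta|\le\xi/2$, the minimum over each block is at least $\xi/2$. Otherwise, since the points $2\theta+j\alpha$ are $|\eta|$-separated, the product of the block minima is at least
\[
e^{-o(|n|)}\prod_{r=1}^{M-1}\frac{r|\eta|}2\ge e^{-o(|n|)}(\xi/30)^{M-1}.
\]
Either way, Lemma \ref{trig} gives $\prod_{j\in(0,n]}|2\sin\pi(2\theta+j\alpha)|\ge e^{-o(|n|)}$. Moreover,
\[
\frac{\prod_l(\xi_l+m|\eta|)}{m|\eta|}\le C\Big(1+Q\prod_l\xi_l\Big).
\]
Now \eqref{cprod} and \eqref{blocks} give $\delta\le\max(\tilde\delta,0)$.

\subsection{Case 2: $2\theta+\kappa\alpha\in\Z$}
By Lemma \ref{ends}, the product \eqref{blocks} now enters twice. So we must bound $\Pi=(m\eta)^{-2}\prod_l(\xi_l+m|\eta|)$.

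If $\lambda_1=\lambda_3$, the zeros are $z$ and $-z-\alpha$. Then $|\xi_1-\xi_2|\le\|q(2\theta+\alpha)\|\le C|\eta|$, so $\Pi\le C(1+Q^2\xi_1\xi_2)$.

Otherwise the only zero is $z=(1-\alpha)/2$, and $\Pi\le C(Q+Q^2\xi_1)$. Here $\tilde\delta\ge0$. Indeed, $\xi_1\ge|\eta|/2$ for large $q$ if $\kappa\ne1$. If $\kappa=1$, then $\theta-z=1/2$ on $\T$, so $\xi_1=1/2$ for the infinitely many odd $q$.

In both cases $\Pi\le e^{(\max(\tilde\delta+\beta,0)+o(1))q}$, as required. \qed

\end{document}
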